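\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\K{{\mathbb{K}}}
\def\R{{\mathbb{R}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\E{{\mathcal{E}}}
\def\oS{{\overline{S}}}
\def\od{{\overline{\partial}}}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hilb}{Hilb}

\numberwithin{equation}{section}

\newcommand{\owari}{\hfill$\square$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the addition-deletion theorems for the Solomon-Terao polynomials}
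\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Abe's addition and deletion theorems for the Solomon-Terao polynomials of hyperplane arrangements. In both the Euler sequence and the $B$-sequence, the cokernel of the last map embeds into a module whose projective dimension exceeds that of the kernel by at most two. This observation replaces the sheaf cohomology and the induction on flats in the original proof by one application of the Auslander-Buchsbaum formula.
\end{abstract}

\section{Introduction}

Let $\A$ be an \textbf{arrangement} of finitely many linear hyperplanes in $V=\K^\ell$, where $\K$ is an arbitrary field. Write $S=\K[x_1,\ldots,x_\ell]$ for the coordinate ring of $V$, choose a linear form $\alpha_L$ with kernel $L$ for each $L\in\A$, and put $Q(\A):=\prod_{L\in\A}\alpha_L$. We view an element of $\Der^pS:=\wedge^p\Der S$ as an alternating map $S^p\to S$ which is a $\K$-linear derivation in each argument. We grade $\Der^pS$ by the degree of the coefficients, and set $\Der^{-1}S:=0$.

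\begin{define}[\cite{ST}, \cite{AMMN}]
The \textbf{logarithmic derivations of order $p$} form the graded $S$-module
$$
D^p(\A):=\{\theta\in\Der^pS\mid \theta(\alpha_L,f_2,\ldots,f_p)\in S\alpha_L\ \text{ for all } L\in\A,\ f_i\in S\},
$$
with $D^0(\A)=S$. We call $\A$ \textbf{free} if $D(\A):=D^1(\A)$ is a free module. The \textbf{Solomon-Terao polynomial} of $\A$ is
$$
\Psi(\A;x,t):=\sum_{p=0}^\ell \Hilb(D^p(\A);x)\,(t(x-1)-1)^p.
$$
\end{define}

Solomon and Terao \cite{ST} showed that this series is a polynomial, and that $(-1)^\ell\Psi(\A;1,t)$ is the characteristic polynomial of $\A$. For ideal arrangements, $\Psi(\A;x,-1)$ records the Betti numbers of regular nilpotent Hessenberg varieties \cite{AHMMS}. Abe \cite{A} found two recursions for $\Psi$ that make it computable for many non-free arrangements. The purpose of this article is to prove them in a simpler way.

From now on fix $H\in\A$, and put
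$$
\alpha:=\alpha_H,\qquad \A':=\A\setminus\{H\},\qquad \A^H:=\{L\cap H\mid L\in\A'\}.
$$
A bar denotes reduction modulo $\alpha$, so $\oS=S/\alpha S$ is the coordinate ring of $H$. \textbf{Terao's polynomial} $B:=\overline{Q(\A')}/Q(\A^H)\in\oS$ has degree $d:=|\A'|-|\A^H|$. The recursions come from the two maps
\begin{align*}
\rho^p(\theta)(\overline{f_1},\ldots,\overline{f_p})&:=\overline{\theta(f_1,\ldots,f_p)} &&(\theta\in D^p(\{H\})),\\
\od^p(\theta)(\overline{f_2},\ldots,\overline{f_p})&:=\overline{\theta(\alpha,f_2,\ldots,f_p)} &&(\theta\in \Der^pS).
\end{align*}

\begin{theorem}[Euler sequence and $B$-sequence]
For $0\le p\le\ell$, the following sequences are well defined and exact:
\begin{gather}
0\to D^p(\A')\xrightarrow{\ \cdot\alpha\ }D^p(\A)\xrightarrow{\ \rho^p\ }D^p(\A^H),\label{euler}\\
0\to D^p(\A)\longrightarrow D^p(\A')\xrightarrow{\ \od^p\ }B\,D^{p-1}(\A^H).\label{Bseq}
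\end{gather}
\label{sequences}
\end{theorem}

The first sequence is well known, see \cite[Proposition 2.4]{AD}. The second is \cite[Theorem 1.6]{A}, and for $p=1$ it goes back to Terao \cite{T}. Images and cokernels of $\rho^p$ and $\od^p$ always refer to these two sequences.

Neither map is surjective in general, so a local condition is imposed. Let $L(\A)$ be the set of \textbf{flats}, i.e., of intersections of hyperplanes in $\A$, and let $r:=\codim_V\bigcap_{L\in\A}L$ be the \textbf{rank} of $\A$. For $X\in L(\A^H)$, the \textbf{localization} $\A_X:=\{L\in\A\mid L\supset X\}$ contains $H$. If $g$ is $\rho^p$ or $\od^p$, let $g_X$ be the corresponding map for the pair $(\A_X,H)$. Following \cite{A}, we call $g$ \textbf{surjective in codimension $c$ along $H$} if $g_X$ is onto whenever $X\in L(\A^H)$ and $\codim_VX=c$. Now we can state the two main theorems.

\begin{theorem}[Addition theorem, Theorem 1.5 in \cite{A}]
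Suppose that for each $0\le p\le\ell$ there is an integer $k\ge\pd_SD^p(\A')$ such that $\rho^p$ is surjective in codimension $\min\{k+2,r\}$ along $H$. Then
$$
\Psi(\A;x,t)=x\Psi(\A';x,t)+\Psi(\A^H;x,t).
$$
In particular, $\Psi(\A;x,-1)=x\Psi(\A';x,-1)+\Psi(\A^H;x,-1)$.
\label{addition}
\end{theorem}

\begin{theorem}[Deletion theorem, Theorem 1.7 in \cite{A}]
Suppose that for each $0\le p\le\ell$ there is an integer $k\ge\pd_SD^p(\A)$ such that $\od^p$ is surjective in codimension $\min\{k+2,r\}$ along $H$. Then
$$
\Psi(\A';x,t)=\Psi(\A;x,t)+x^d(t(x-1)-1)\Psi(\A^H;x,t).
$$
In particular, $\Psi(\A';x,-1)=\Psi(\A;x,-1)-x^{d+1}\Psi(\A^H;x,-1)$.
\label{deletion}
\end{theorem}

\begin{rem}
In \cite{A}, $k$ is the projective dimension itself, it is assumed to be less than $\ell-2$, and the codimension is $k+2$. Those hypotheses imply the ones above. This is obvious when $r=\ell$, and Remark \ref{rank} treats $r<\ell$.

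The condition on the projective dimension is printed in \cite{A} for all $p$, but with $D$ in place of $D^p$. The proof there uses it for every $D^p$. No other reading is possible, since both theorems become false if it is imposed on $D^1$ alone (Example \ref{ER}).
\end{rem}

The hypotheses hold automatically next to a free arrangement.

\begin{cor}[\cite{A}]
The formulas in Theorem \ref{addition} hold if $\A'$ is free, and those in Theorem \ref{deletion} hold if $\A$ is free.
\label{free}
\end{cor}

Since Hilbert series are additive, the content of the main theorems is the following statement.

\begin{theorem}[Surjection theorem, cf.\ Theorem 3.2 in \cite{A}]
Let $g$ be the last map in (\ref{euler}) or in (\ref{Bseq}), and let $k\ge\pd_S\ker g$. If $g$ is surjective in codimension $\min\{k+2,r\}$ along $H$, then $g$ is surjective.
\label{surjection}
\end{theorem}

The proof in \cite{A} develops a method from \cite{A2} and \cite{AD}, which is also the one used later in \cite{A3}. It is an induction on the codimension of flats. At each step one splits a localization into a product, bounds the projective dimension of its logarithmic modules, and passes to sheaves on a projective space. One then kills an $H^1_*$ and recovers the modules as global sections, which rests on their reflexivity.

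Our proof has none of these steps. We observe that multiplication by $\alpha$ embeds $\coker g$ into a module $N/\alpha N$, where $N$ is the quotient of a free module by $\ker g$ and $\alpha$ is a nonzerodivisor on $N$. Each of the two quotients raises the projective dimension by at most one, which accounts for the number $k+2$. So every associated prime of $\coker g$ has height at most $k+2$, and the local hypothesis excludes such primes. We also prove Theorem \ref{sequences} directly, without the passage through logarithmic forms in \cite{A}. Thus the proof of the main theorems quotes nothing from the theory of arrangements.

Testing the vanishing of a module at an associated prime is a standard device in commutative algebra. In the present setting, the closest work is that of Abe and Murai \cite{AM} on residue ideals, which correspond to the image of $\rho^{\ell-1}$. They write such an ideal as an intersection of local ones indexed by its associated primes, and show that flats of codimension three suffice when $\A$ and $\A^H$ are free. Compare Remark \ref{image}.

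This article is arranged as follows. In \S2 we recall two facts on projective dimension and write the two maps in coordinates. The embedding is constructed in \S3, and the theorems above are proved in \S4. In \S5 we treat the free case and give an example on the hypotheses.

\section{Preliminaries}

All modules are finitely generated. Recall that an \textbf{associated prime} of a module is a prime ideal that is the annihilator of one of its elements. Every nonzero module has one, and an associated prime of a submodule is associated to the whole module.

\begin{prop}
Let $M$ be an $S$-module.
\begin{itemize}
\item[(1)] If $N\subset M$ is a submodule, then $\pd_SM/N\le\max\{\pd_SM,\ \pd_SN+1\}$.
\item[(2)] If $P$ is an associated prime of $M$, then $\hgt P\le\pd_SM$.
\end{itemize}
\label{pd}
\end{prop}

\noindent
\textbf{Proof}.
(1) is read off from the long exact sequence of Ext. In (2) we have $\depth M_P=0$. So the Auslander-Buchsbaum formula $\pd_{S_P}M_P+\depth M_P=\depth S_P$ (\cite[Theorem 1.3.3]{BH}) gives $\hgt P=\pd_{S_P}M_P\le\pd_SM$. \owari

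Next choose coordinates with $x_1=\alpha$. Each $\theta\in\Der^pS$ is uniquely of the form $\theta=\partial_{x_1}\wedge\theta_1+\theta_2$, where $\partial_{x_1}$ does not occur in $\theta_1$ or $\theta_2$. Then $\theta(\alpha,f_2,\ldots,f_p)=\theta_1(f_2,\ldots,f_p)$, so $\od^p(\theta)=\overline{\theta_1}$. Moreover, $\theta\in D^p(\{H\})$ exactly when $\alpha$ divides $\theta_1$, and in that case $\rho^p(\theta)=\overline{\theta_2}$. Hence we have exact sequences
\begin{gather}
0\to\alpha\Der^pS\longrightarrow D^p(\{H\})\xrightarrow{\ \rho^p\ }\Der^p\oS\to0,\label{one1}\\
0\to D^p(\{H\})\longrightarrow\Der^pS\xrightarrow{\ \od^p\ }\Der^{p-1}\oS\to0,\label{one2}
\end{gather}
and in each of them the first two modules are free over $S$.

Since $\alpha$ is prime to $\alpha_L$ for $L\in\A'$, we have
\begin{equation}
\alpha\theta\in D^p(\A')\iff\theta\in D^p(\A')\qquad(\theta\in\Der^pS).
\label{cancel}
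\end{equation}
From this and the definition of $D^p$ we get
\begin{equation}
D^p(\A)\cap\alpha\Der^pS=\alpha D^p(\A'),\qquad D^p(\A')\cap D^p(\{H\})=D^p(\A).
\label{kernels}
\end{equation}

\section{Embedding of the cokernel}

The following lemma is the key to the proof.

\begin{lemma}
Let $0\to E\to F\stackrel{\pi}{\to}G\to0$ be an exact sequence of $S$-modules with $E$ free and $\alpha G=0$. Let $M\subset F$ be a submodule such that $\alpha$ is a nonzerodivisor on $F/M$, and let $k\ge0$ satisfy $\pd_S(M\cap E)\le k$. Then $G/\pi(M)$ embeds into a module of projective dimension at most $k+2$. In particular, its associated primes have height at most $k+2$.
\label{key}
\end{lemma}

\noindent
\textbf{Proof}.
Put $T:=F/M$ and let $N\simeq E/(M\cap E)$ be the image of $E$ in $T$. Then $T/N\simeq G/\pi(M)$, so $\alpha T\subset N$. Since multiplication by $\alpha$ is injective on $T$,
$$
G/\pi(M)\ \simeq\ T/N\ \simeq\ \alpha T/\alpha N\ \subset\ N/\alpha N.
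$$
Proposition \ref{pd} (1) gives $\pd_SN\le k+1$. As $\alpha N\simeq N$, it also gives $\pd_SN/\alpha N\le k+2$. The last assertion follows from Proposition \ref{pd} (2). \owari

\section{Proof of main results}

For $Y\in\A^H$, let $m_Y$ be the number of hyperplanes in $\A'$ containing $Y$, and let $\alpha_Y\in\oS$ be a linear form defining $Y$. Up to a nonzero constant,
\begin{equation}
B=\prod_{Y\in\A^H}\alpha_Y^{m_Y-1}.
\label{Bproduct}
\end{equation}

\noindent
\textbf{Proof of Theorem \ref{sequences}}.
The kernels are given by (\ref{one1}), (\ref{one2}) and (\ref{kernels}). Reducing the defining conditions modulo $\alpha$ shows that $\rho^p(D^p(\A))\subset D^p(\A^H)$. It remains to prove that $\od^p(\theta)\in B\,D^{p-1}(\A^H)$ for $\theta\in D^p(\A')$ and $p\ge1$.

Let $Y\in\A^H$ and $m:=m_Y$. The hyperplanes of $\A'$ containing $Y$ are defined by forms $\beta_j=\beta+c_j\alpha$ $(1\le j\le m)$, where $\overline{\beta}=\alpha_Y$, the $c_j\in\K$ are distinct, and $c_1=0$. Fix $f_2,\ldots,f_p\in S$. The derivation $\delta:=\theta(\,\cdot\,,f_2,\ldots,f_p)$ lies in $D(\A')$, so $\delta(\beta)=h\beta$ with $h\in S$, and
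$$
c_j(\delta(\alpha)-h\alpha)=\delta(\beta_j)-h\beta_j\in S\beta_j.
$$
Thus $\beta_2\cdots\beta_m$ divides $\delta(\alpha)-h\alpha$, and $\alpha_Y^{m-1}$ divides $\overline{\delta(\alpha)}$. (This divisibility is Terao's \cite{T}.) As $Y$ and the $f_i$ are arbitrary, (\ref{Bproduct}) shows that $\od^p(\theta)=B\eta$ with $\eta\in\Der^{p-1}\oS$. This finishes the case $p=1$.

If $p\ge2$, then $\theta(\alpha,\beta,f_3,\ldots,f_p)=\theta(\alpha,\beta_j,f_3,\ldots,f_p)$ is divisible by every $\beta_j$. So $\alpha_Y^m$ divides $B\,\eta(\alpha_Y,\overline{f_3},\ldots,\overline{f_p})$. By (\ref{Bproduct}), $\alpha_Y$ divides $\eta(\alpha_Y,\overline{f_3},\ldots,\overline{f_p})$. Hence $\eta\in D^{p-1}(\A^H)$. \owari

\noindent
\textbf{Proof of Theorem \ref{surjection}}.
Suppose that $C:=\coker g$ is not zero, and let $P\subset S$ be an associated prime of $C$. Apply Lemma \ref{key} to (\ref{one1}) if $g=\rho^p$ and to (\ref{one2}) if $g=\od^p$, in both cases with $M:=F\cap D^p(\A')$. Then $M$ is the source of $g$, $M\cap E=\ker g$, and $\alpha$ is a nonzerodivisor on $F/M$ by (\ref{cancel}). Since $C\subset G/\pi(M)$, we obtain $\hgt P\le k+2$.

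Therefore the forms $\alpha_L$ $(L\in\A)$ lying in $P$ span a space of dimension at most $c:=\min\{k+2,r\}$. One of them is $\alpha$, because $\alpha C=0$. Intersecting their hyperplanes, together with further members of $\A$ if necessary, we get $X\in L(\A^H)$ with $\codim_VX=c$ and
$$
q_X:=\prod_{L\in\A\setminus\A_X}\alpha_L\notin P.
$$

Let $\eta$ be in the target of $g$. Then $\eta$ is also in the target of $g_X$, since $(\A_X)^H\subset\A^H$ and Terao's polynomial for $(\A_X,H)$ divides $B$ by (\ref{Bproduct}). By hypothesis $\eta=g_X(\theta)$ for some $\theta$. Now $q_X\theta$ satisfies the logarithmic condition along every $L\in\A\setminus\A_X$ as well. So it lies in the source of $g$, and $g(q_X\theta)=q_X\eta$. Thus $q_XC=0$, which contradicts $q_X\notin P$. \owari

\noindent
\textbf{Proof of Theorems \ref{addition} and \ref{deletion}}.
Put $y:=t(x-1)-1$. The maps $\rho^p$ and $\od^p$ preserve degrees, while $\deg\alpha=1$ and $\deg B=d$. Take Hilbert series in (\ref{euler}) and (\ref{Bseq}), multiply by $y^p$, and add over $0\le p\le\ell$. Since $D^{\ell}(\A^H)=D^{-1}(\A^H)=0$, we obtain
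\begin{align}
\Psi(\A;x,t)&=x\Psi(\A';x,t)+\Psi(\A^H;x,t)-\sum_p\Hilb(\coker\rho^p;x)\,y^p,\label{error1}\\
\Psi(\A';x,t)&=\Psi(\A;x,t)+x^dy\,\Psi(\A^H;x,t)-\sum_p\Hilb(\coker\od^p;x)\,y^p.\label{error2}
\end{align}
The kernels of $\rho^p$ and $\od^p$ are isomorphic to $D^p(\A')$ and $D^p(\A)$. So under the respective hypotheses the cokernels vanish by Theorem \ref{surjection}. For $t=-1$ we have $y=-x$, which gives the remaining formulas. \owari

\begin{rem}
Let us check that the minimum with $r$ loses nothing when $r<\ell$. If $r=1$, then $\A=\{H\}$ and our hypotheses hold by (\ref{one1}) and (\ref{one2}). Let $r\ge2$ and $\B\subset\A$. Then $D^p(\B)$ is isomorphic to the kernel of the map of free modules
\begin{align*}
\Der^pS\oplus\bigoplus_{L\in\B}\Der^{p-1}S&\longrightarrow\bigoplus_{L\in\B}\Der^{p-1}S,\\
(\theta,(\eta_L)_L)&\longmapsto(\theta(\alpha_L,\,\cdot\,)-\alpha_L\eta_L)_L.
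\end{align*}
Its matrix has entries in $\K[\alpha_L\mid L\in\A]$, a polynomial ring in $r$ variables over which $S$ is free. By Hilbert's syzygy theorem its cokernel has projective dimension at most $r$, so $\pd_SD^p(\B)\le r-2$. Hence $\min\{k+2,r\}=k+2$, whether $k$ is taken to be $\pd_SD^p(\B)$ for each $p$ or the maximum of these numbers.
\label{rank}
\end{rem}

\begin{rem}
The proof of Theorem \ref{surjection} also describes the image of $g$ when no surjectivity is assumed. Namely, if $k\ge\pd_S\ker g$, then
$$
\im g=\bigcap_X\im g_X,
$$
where $X\in L(\A^H)$ runs over the flats with $\codim_VX=\min\{k+2,r\}$. Indeed, the quotient of the right-hand side by $\im g$ is a submodule of $G/\pi(M)$ killed by every $q_X$, and this is all that we used about $C$.
\label{image}
\end{rem}

\section{The free case and an example}

Contraction with $d\alpha_L$ is an antiderivation, so $D^p(\A)\wedge D^q(\A)\subset D^{p+q}(\A)$. We use this throughout the section.

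\begin{prop}
If $r\le2$, then $\rho^p$ and $\od^p$ are surjective for all $p$.
\label{ranktwo}
\end{prop}

\noindent
\textbf{Proof}.
For $r=1$ see (\ref{one1}) and (\ref{one2}). For $r=2$ we may assume that $\alpha=x_1$ and that $\A'$ is defined by forms $\beta_j=x_2+c_jx_1$ $(1\le j\le m)$ with $c_1=0$. The module $D^p(\A^H)$ is generated by the $p$-fold wedge products of $x_2\partial_{x_2},\partial_{x_3},\ldots,\partial_{x_\ell}$. These lift to the wedge products of $x_1\partial_{x_1}+x_2\partial_{x_2},\partial_{x_3},\ldots,\partial_{x_\ell}\in D(\A)$, so $\rho^p$ is onto. Next, $\delta:=\beta_2\cdots\beta_m\partial_{x_1}$ lies in $D(\A')$, and $\od^p(\delta\wedge\theta)=B\rho^{p-1}(\theta)$ for $\theta\in D^{p-1}(\A)$. So $\od^p$ is onto too. \owari

\noindent
\textbf{Proof of Corollary \ref{free}}.
If $\B$ is a free arrangement, then all the modules $D^p(\B)$ are free by \cite[Proposition 3.4]{ST}. So we may take $k=0$, and the local hypothesis is Proposition \ref{ranktwo} applied to the localizations $\A_X$. \owari

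Finally, we show that the projective dimensions of the higher order modules cannot be left out of the hypotheses. The powers $y^p$ have distinct degrees in $t$. So by (\ref{error1}) and (\ref{error2}), the two-variable formula in Theorem \ref{addition} holds only if every $\rho^p$ is onto, and that in Theorem \ref{deletion} only if every $\od^p$ is onto.

\begin{example}
Let $\E$ be the arrangement of Edelman and Reiner \cite{ER} consisting of the fifteen hyperplanes $\sum_{i\in I}x_i=0$ in $\R^4$, where $\emptyset\ne I\subset\{1,2,3,4\}$. Let $\theta_E$ denote the Euler derivation. We quote two facts from \cite{MS}; for the second see also \cite[Example 3.2]{A1}. First, every localization of $\E$ of rank at most three is free. Second, $D(\E)=S\theta_E\oplus D_0$, where $D_0$ has a minimal free resolution
$$
0\to S[-6]\to S[-5]^4\to D_0\to0.
$$
Thus $\pd_SD(\E)=1<\ell-2$. By the proof of Corollary \ref{free}, applied to the localizations, every $\rho^p$ is surjective in codimension three along $H$ when $\A'=\E$. The same holds for every $\od^p$ when $\A=\E$.

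We claim that $D^3(\E)$ vanishes in degree $10$. Let $\sum_il_i\delta_i=0$ be the relation among the four generators of $D_0$. Since $D_0$ is locally free of rank three off the origin, the linear forms $l_i$ have no common zero there, so they are linearly independent. Let $\theta\in D^3(\E)$ have degree $10$. The module $D^4(\E)$ is generated by $\xi:=Q(\E)\,\partial_{x_1}\wedge\cdots\wedge\partial_{x_4}$, of degree $15$. So $\theta_E\wedge\theta=0$ and $\delta_i\wedge\theta=a_i\xi$ with $a_i\in\R$. The relation gives $\sum_ia_il_i=0$, hence all $a_i$ vanish. Thus $\delta\wedge\theta=0$ for every $\delta\in D(\E)$, and taking $\delta=Q(\E)\partial_{x_i}$ shows that $\theta=0$.

(1) Let $\A'=\E$ and $H=\{x_1=x_2\}$. Then $|\A^H|=10$, so $D^3(\A^H)$ has a nonzero element of degree $10$. By the claim it does not lift to $D^3(\A)\subset D^3(\E)$. Hence $\rho^3$ is not onto, and the addition formula fails.

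(2) Let $\A=\E$ and $H=\{x_1+x_2=0\}$. In the coordinates $(u,v,w)=(x_1,x_3,x_4)$ on $H$,
$$
Q(\A^H)=u\prod_{z\in\{v,\,w,\,v+w\}}z(z^2-u^2),
$$
so $d=14-10=4$. The derivation
$$
\delta:=v(v^2-u^2)(v+2w)\,\partial_v-w(w^2-u^2)(2v+w)\,\partial_w
$$
satisfies $\delta(v+w)=(v-w)(v+w)((v+w)^2-u^2)$, so it lies in $D(\A^H)$. Then $B\,(u\partial_u+v\partial_v+w\partial_w)\wedge\delta$ is a nonzero element of degree $9$ in $B\,D^2(\A^H)$. A homogeneous preimage $\theta\in D^3(\A')$ would give a nonzero element $\alpha\theta\in D^3(\E)$ of degree $10$. Hence $\od^3$ is not onto, and the deletion formula fails.
\label{ER}
\end{example}

\end{document}
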